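\documentclass[12pt]{amsart}

\usepackage{amssymb}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\FF{{\mathbb F}}
\def\kk{{\bf k}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\title[Homotopy $K$-theory does not detect $K$-regularity]{Homotopy
$K$-theory does not\\ detect $K$-regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over every perfect field of positive characteristic we construct a
finitely generated algebra whose $K$-groups agree with its homotopy
$K$-groups in all degrees, but which is not $K_1$-regular.
\end{abstract}

\maketitle

In \cite{W} Weibel attached to every ring $A$ its homotopy $K$-groups
$KH_i(A)$, $i\in\ZZ$, and proved that the natural maps $K_i(A)\to
KH_i(A)$ are all bijective when $A$ is $K$-regular. Recall that $A$ is
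\emph{$K_i$-regular} if $K_i(A)=K_i(A[X_1,\ldots,X_n])$ for all $n$,
and \emph{$K$-regular} if this is so for all $i$. Does the converse
hold? The difference between $K$ and $KH$ is assembled from the groups
$NK_i(A)=K_i(A[X])/K_i(A)$ and their iterates, so one is asking
whether these groups can cancel each other completely without being
zero.

The question is natural because $K$-regularity is often used through
the comparison with $KH$. This is how Corti\~nas, Haesemeyer and
Weibel proved Vorst's conjecture in characteristic $0$. By
\cite[Theorem 0.1(a)]{CHW}, a commutative ring essentially of finite
type over a field of characteristic $0$ is regular as soon as
$K\simeq KH$ for it. So the converse is true for these rings. For
general rings we know of no earlier proof or counterexample.

Combining Auslander's algebras of finite global dimension \cite{A},
cyclic tensor powers, and the theorem of Hiller and Kratzer on perfect
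rings \cite{H,Kr}, we obtain a negative answer.

\begin{theorem}\label{main}
For every perfect field $\kk$ of characteristic $p>0$ there is a
finitely generated associative $\kk$-algebra $T$ such that
$K_i(T)\to KH_i(T)$ is bijective for all $i\in\ZZ$, while
$NK_1(T)\ne0$.
\end{theorem}

In particular, the property $K\simeq KH$ does not pass from $T$ to
$T[X]$. We derive Theorem \ref{main} from a locally finite example,
whose $K$-theory behaves like that of a perfect ring.

\begin{theorem}\label{locfin}
For every prime $p$ there is a countable $\FF_p$-algebra $R$, a union
of finite subalgebras, with the following properties.
\begin{itemize}
\item[(a)] $K_i(R\otimes\Lambda)$ is uniquely $p$-divisible for all
$i\ge1$ and all perfect commutative $\FF_p$-algebras $\Lambda$.
\item[(b)] For every perfect field $\kk$ of characteristic $p$, the maps
$K_i(R\otimes\kk)\to KH_i(R\otimes\kk)$, $i\in\ZZ$, are bijective and
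$NK_1(R\otimes\kk)\ne0$.
\item[(c)] Let $M$ be a submonoid of a $\QQ$-vector space without
nontrivial units, and let $i\ge1$. Then every element of
$K_i(R[M])/K_i(R)$ is killed by some iterate of the dilation
$m\mapsto pm$.
\end{itemize}
\end{theorem}

Part (c) is the conclusion of Gubeladze's nilpotence conjecture
\cite{G} for the dilation by $p$. For commutative regular
$\FF_p$-algebras it is proved in \cite[Corollary 8.4]{CHWW}. Here it
holds over a coefficient ring which is not even $K_1$-regular. Our
examples are noncommutative, and we make no claim about commutative
rings or about $\QQ$-algebras.

\medskip\noindent\emph{Conventions}. Algebras are associative unital
$\FF_p$-algebras, and $\otimes=\otimes_{\FF_p}$. Homomorphisms need
not preserve $1$ unless they are called unital; a homomorphism $f$ acts
on invertible matrices by $g\mapsto1+f(g-1)$. A \emph{trace} on $A$ is
a linear map $\tau\colon A\to\FF_p$ with $\tau(ab)=\tau(ba)$. The
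letter $\Lambda$ denotes a perfect commutative algebra, and
$A_\Lambda=A\otimes\Lambda$. Group homology is taken with coefficients
in $\FF_p$, and a group is \emph{$p$-acyclic} if its homology vanishes
in positive degrees.

\medskip We use the following known facts.
\begin{itemize}
\item[(1)] $KH$ commutes with filtered colimits, satisfies excision,
is invariant under nilpotent extensions, and agrees with $K$ on
regular noetherian rings. For a $\ZZ_+$-graded ring $A$ one has
$KH(A)\simeq KH(A_0)$. For an $\FF_p$-algebra $A$ one has
$K_i(A)[1/p]\cong KH_i(A)[1/p]$. See \cite[\S\S1--2]{W}.
\item[(2)] $K_i(\Lambda)$ is uniquely $p$-divisible for $i\ge1$
\cite[Theorem 5.4]{H}, \cite[Corollaire 5.5]{Kr}.
\item[(3)] $\GL(A)$ is $p$-acyclic if and only if $K_i(A)$ is uniquely
$p$-divisible for all $i\ge1$. This holds because $B\GL(A)^+$ is a
connected $H$-space with the homology of $\GL(A)$.
\item[(4)] Every finite algebra $B$ has the form $eEe$, where $E$ is a
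finite algebra of finite global dimension and $e\in E$ is an
idempotent. One can take $E=\End_B(\bigoplus_{i=1}^nB/J^i)$, where $J$
is the radical of $B$ and $J^n=0$ \cite{A,DR}.
\end{itemize}

\begin{lemma}\label{smooth}
If $E$ is a finite algebra of finite global dimension, then
$\GL(E_\Lambda)$ is $p$-acyclic.
\end{lemma}

\begin{proof}
The semisimple quotient of $E$ is separable. Hence it lifts to a
subalgebra $S\subset E$, and the bimodule $E$ has a finite resolution
by finitely generated projective bimodules \cite{E}. Each of these is
of the form $E\otimes_SV\otimes_SE$ for a finite $S$-bimodule $V$.

The resolution splits as a complex of left $E$-modules. Tensoring it
with finitely generated projective right $E_\Lambda$-modules $P$, we
resolve the identity functor by the functors
$P\mapsto(P\otimes_SV)\otimes_SE$. These factor through finitely
generated projective $S_\Lambda$-modules. By additivity,
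$K_i(E_\Lambda)$ is a direct summand of a finite sum of copies of
$K_i(S_\Lambda)$. Since $S_\Lambda$ is a product of matrix rings over
perfect commutative rings, (2) and (3) apply.
\end{proof}

This is the standard argument by which the additive invariants of $E$
are reduced to those of $S$; compare \cite{Ke}.

In the next two lemmas $q=p^r>1$, and $C$ is the cyclic group of order
$q$. It acts on $q$-fold products and tensor products by cyclic
permutations.

\begin{lemma}\label{diagonal}
For any group $H$, the diagonal embedding $\delta\colon H\to
H^q\rtimes C$ induces the zero map on $H_i$ for $0<i<q$.
\end{lemma}

\begin{proof}
Choose a homogeneous basis of $H_*(H)$. The group $C$ permutes the
lines spanned by the basis tensors in $H_*(H^q)=H_*(H)^{\otimes q}$. A
fixed line is spanned by some $y^{\otimes q}$, so its degree is
divisible by $q$. Thus in degree $i$ all orbits of lines have size
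divisible by $p$.

The image of $H_i(H)$ in $H_i(H^q)$ is $C$-invariant. Each of its
elements is therefore a sum of orbit sums, each with a multiple of $p$
terms. The map $H_i(H^q)\to H_i(H^q\rtimes C)$ is constant on
$C$-orbits, so it kills these sums.
\end{proof}

\begin{lemma}\label{power}
Let $A$ be a finite algebra with a trace $\tau$. Put
$$
B=(A^{\otimes q})^C\ \subset\ D=A^{\otimes q}\rtimes C.
$$
There are a unital homomorphism $\pi\colon B\to A$ and a trace
$\sigma$ on $D$ such that $\sigma|_B=\tau\pi$ and
\begin{equation}\tag{5}\label{frob}
(\pi\otimes1)(y^{\otimes q})=\varphi(y),\qquad y\in A_\Lambda.
\end{equation}
Here $y^{\otimes q}\in B_\Lambda$ is the tensor power over $\Lambda$,
and $\varphi$ is the automorphism $a\otimes\lambda\mapsto
a\otimes\lambda^q$ of $A_\Lambda$.
\end{lemma}

\begin{proof}
Let $a_1,\ldots,a_n$ be a basis of $A$. Then $B$ has a basis
consisting of the $a_i^{\otimes q}$ and the orbit sums of the
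remaining basis tensors. Let $I$ be the span of these orbit sums.

Let $C'\subset C$ be the subgroup of index $p$. It contains the
stabilizer of every basis tensor other than the $a_i^{\otimes q}$.
Hence $I$ is the image of the transfer $(A^{\otimes q})^{C'}\to B$.
The transfer is a map of $B$-bimodules, so $I$ is a two-sided ideal.

Define a linear map $\pi$ by $\pi(I)=0$ and $\pi(a_i^{\otimes
q})=a_i$. For $y=\sum a_i\otimes\lambda_i$ we have
$$
y^{\otimes q}\equiv\sum a_i^{\otimes q}\otimes\lambda_i^q\pmod{I\otimes\Lambda},
$$
which gives (\ref{frob}). For $\Lambda=\FF_p$ this says that
$\pi(a^{\otimes q})=a$ for all $a\in A$. So $\pi(1)=1$ and
$\pi(a_i^{\otimes q}a_j^{\otimes q})=a_ia_j$. As $I$ is an ideal,
$\pi$ is a homomorphism.

The form $\tau^{\otimes q}$ is a $C$-invariant trace on $A^{\otimes
q}$. Therefore
$$
\sigma\Big(\sum_{c\in C}z_c\,c\Big)=\tau^{\otimes q}(z_1)
$$
is a trace on $D$. It vanishes on $I$, because the orbits in question
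have size divisible by $p$. Finally,
$\sigma(a_i^{\otimes q})=\tau(a_i)^q=\tau(a_i)$.
\end{proof}

\noindent\emph{Notice.} Lemma \ref{diagonal} is the computation behind
Steenrod's power operations. The identification of $B/I$ with the
Frobenius twist of $A$ is classical, and is the basis of Kaledin's
noncommutative Cartier isomorphism \cite{Ka}. The Frobenius twist is
compared with the $p$th tensor power in \cite[\S5]{BGMN} to prove
$p$-divisibility of $K$-groups for commutative perfect rings. A
noncommutative algebra has no multiplication homomorphism
$A^{\otimes q}\to A$, and the next lemma lets us do without it.

\begin{lemma}\label{gluing}
Let $g\colon B\to G$ be a unital homomorphism of finite algebras, and
let $\rho$ be a trace on $G$ with $\rho g=0$. Then there are a finite
algebra $G'$, a trace $\rho'$ on $G'$, and a homomorphism
$\alpha\colon G\to G'$ such that $\rho'\alpha=\rho$ and $\alpha g$
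factors through a finite algebra of finite global dimension.
\end{lemma}

\begin{proof}
Write $B=eEe$ as in (4), and regard $G$ as a $B$-bimodule via $g$. The
finite $E$-bimodule $U=Ee\otimes_BG\otimes_BeE$ has the associative
product
$$
(u\otimes c\otimes v)(u'\otimes c'\otimes v')=u\otimes
c\,g(vu')\,c'\otimes v'.
$$
This product is $E$-balanced and is a map of $E$-bimodules. So
$V=E\oplus U$ is a finite algebra with the subalgebra $E$ and the
ideal $U$. The map $\alpha_0\colon G\to V$, $c\mapsto e\otimes
c\otimes e$, is a homomorphism.

Define $\rho_0\colon V\to\FF_p$ by
$$
\rho_0(E)=0,\qquad\rho_0(u\otimes c\otimes v)=\rho\big(c\,g(vu)\big).
$$
This is well defined because $\rho$ is a trace, and
$\rho_0\alpha_0=\rho$. For $x\in E$, $t=u\otimes c\otimes v$ and
$t'=u'\otimes c'\otimes v'$ we have
\begin{align*}
\rho_0(xt)&=\rho\big(c\,g(vxu)\big)=\rho_0(tx),\\
\rho_0(tt')&=\rho\big(c\,g(vu')\,c'g(v'u)\big)=\rho_0(t't).
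\end{align*}
Thus $\rho_0$ is a trace.

Put $w=e-\alpha_0(1)$. Both $et$ and $\alpha_0(1)t$ are equal to
$e\otimes g(eu)c\otimes v$, so $wU=0$. For $x\in E$ we have
$\rho_0(wx)=-\rho g(exe)=0$. Hence $\rho_0$ vanishes on $wV$ and,
being a trace, on $VwV$.

Let $G'=V/VwV$, with the maps $\alpha$ and $\rho'$ induced by
$\alpha_0$ and $\rho_0$. For $b\in B$,
$$
b=be\equiv b\,\alpha_0(1)=\alpha_0(g(b))\pmod{VwV}.
$$
So $\alpha g$ is the composite $B\subset E\to G'$.
\end{proof}

We can now kill homology while keeping a trace.

\begin{lemma}\label{step}
Let $A$ be a finite algebra with a trace $\tau$, and let $q=p^r>1$.
There are a finite algebra $A'$, a trace $\tau'$ on $A'$, and a
homomorphism $f\colon A\to A'$ with $\tau'f=\tau$, such that for every
$\Lambda$ the map
$$
f_*\colon H_i(\GL_1(A_\Lambda))\to H_i(\GL(A'_\Lambda))
$$
is zero for $0<i<q$.
\end{lemma}

\begin{proof}
In the notation of Lemma \ref{power}, put
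$$
G=A\times D,\qquad g(b)=(\pi(b),b),\qquad\rho(a,z)=\tau(a)-\sigma(z).
$$
Then $\rho g=0$. Let $G'$, $\rho'$, $\alpha$ be given by Lemma
\ref{gluing}, and set $A'=G'$, $\tau'=\rho'$, $f(a)=\alpha(a,0)$.
Clearly $\tau'f=\tau$.

Let $H=\GL_1(A_\Lambda)$. We have the group homomorphisms
\begin{align*}
\nu&\colon H\to\GL_1(B_\Lambda),& h&\mapsto h^{\otimes q},\\
\mu&\colon H\times(H^q\rtimes C)\to\GL_1(G_\Lambda),&
\big(h,(h_1,\ldots,h_q)c\big)&\mapsto\big(h,(h_1\otimes\cdots\otimes
h_q)c\big).
\end{align*}
By (\ref{frob}), $g\nu=\mu\circ(\varphi,\delta)$.

Pick $y\in H_i(H)$ with $0<i<q$. The K\"unneth formula and Lemma
\ref{diagonal} give $(\varphi,\delta)_*(y)=\varphi_*(y)\otimes1$. The
restriction of $\alpha\mu$ to the first factor $H$ is the map induced
by $f$. Therefore
$$
f_*\varphi_*(y)=(\alpha g)_*\nu_*(y).
$$
The right-hand side is zero by Lemma \ref{smooth}, because $\alpha g$
factors through a finite algebra of finite global dimension. Since
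$\varphi$ is an automorphism of $H$, we conclude that $f_*=0$ on
$H_i(H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{locfin}]
Start with $A_1=\FF_p[x]/(x^2)$ and the trace $\tau_1(a+bx)=b$.
Suppose $A_j$ and $\tau_j$ are defined. Apply Lemma \ref{step} to the
matrix algebra $M_j(A_j)$, the trace $\tau_j\circ\tr$, and $q=p^j$.
Call the resulting algebra and trace $A_{j+1}$ and $\tau_{j+1}$. Let
$f_j$ be the composite
$$
A_j\to M_j(A_j)\to A_{j+1},
$$
where the first arrow is the embedding in the upper left corner. Then
$\tau_{j+1}f_j=\tau_j$.

For any ring $A$, the map $\GL_j(A)\to\GL_j(M_j(A))$ induced by the
corner embedding is conjugate, by a permutation matrix, to the
inclusion $\GL_j(A)=\GL_1(M_j(A))\subset\GL_j(M_j(A))$. Hence $f_j$
induces the zero map
\begin{equation}\tag{6}\label{zero}
H_i\big(\GL_j(A_j\otimes\Lambda)\big)\to
H_i\big(\GL(A_{j+1}\otimes\Lambda)\big),\qquad 0<i<p^j.
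\end{equation}

Let $A_j^+=\FF_p\oplus A_j$ be the result of adjoining a new unit to
$A_j$. The $f_j$ extend to unital homomorphisms, and we put
$$
R=\varinjlim A_j^+.
$$
This is a countable union of finite subalgebras. The $\tau_j$, extended
by zero on the new unit, define a trace $\tau$ on $R$. The image of
$x$ in $R$, still denoted by $x$, satisfies $x^2=0$ and $\tau(x)=1$.

\medskip (a) The group $\GL(R_\Lambda)$ is an extension of
$\GL(\Lambda)$ by
$$
\varinjlim\GL(A_j\otimes\Lambda)=\varinjlim\GL_j(A_j\otimes\Lambda).
$$
The quotient is $p$-acyclic by (2) and (3), and the kernel is
$p$-acyclic by (\ref{zero}). So $\GL(R_\Lambda)$ is $p$-acyclic, and
(3) gives the assertion.

\medskip (b) Let $S_j$ be the semisimple quotient of $A_j^+$. The map
$A_j^+\otimes\kk\to S_j\otimes\kk$ is a split surjection with
nilpotent kernel, and its target is semisimple. By (1), the comparison
map $K_i(A_j^+\otimes\kk)\to KH_i(A_j^+\otimes\kk)$ is identified with
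$$
K_i(A_j^+\otimes\kk)\to K_i(S_j\otimes\kk).
$$
This map is surjective, and its kernel is $p$-primary torsion by (1).
It is bijective for $i\le0$, since the nonpositive $K$-groups are
invariant under nilpotent extensions.

These three properties pass to the colimit $K_i(R_\kk)\to
KH_i(R_\kk)$. For $i\ge1$ the group $K_i(R_\kk)$ has no $p$-torsion by
(a). So the comparison map is bijective in all degrees.

Next extend $\tau$ to a $\kk$-linear map $R_\kk\to\kk$. For
$g\in\GL(R_\kk[X])$ put
$$
\theta(g)=\tau\Big(\tr\big(g(0)^{-1}g'(0)\big)\Big),
$$
where $g'$ is the derivative with respect to $X$. The Leibniz rule and
the trace property give $\theta(gh)=\theta(g)+\theta(h)$. So $\theta$
defines a homomorphism $K_1(R_\kk[X])\to\kk$, which vanishes on
$K_1(R_\kk)$. Since $\theta(1+xX)=1$, we get $NK_1(R_\kk)\ne0$.

\medskip (c) Let $M'=\bigcup_jp^{-j}M$. The algebra $\FF_p[M']$ is
perfect. The colimit of $K_i(R[M])/K_i(R)$ along the iterates of the
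dilation is
$$
Q=K_i(R[M'])/K_i(R),
$$
so we must show that $Q=0$.

The monoid $M'$ has no nontrivial units, so $R$ is a retract of
$R[M']$. Thus $Q$ is a direct summand of $K_i(R[M'])$ and has no
$p$-torsion by (a). On the other hand, for every finitely generated
submonoid $N\subset M'$ the ring $R[N]$ has a $\ZZ_+$-grading with
degree zero part $R$. By (1) it follows that $KH_i(R[M'])=KH_i(R)$,
and then that $Q[1/p]=0$. Hence $Q=0$.
\end{proof}

\noindent\emph{Notice.} Killing $K$-theory by an infinite iteration
while keeping another invariant also appears in
\cite[Appendix C]{BKO}, where the surviving invariant is hermitian
$K$-theory. For us it is essential that each step stays among finite
algebras, since this is what keeps $KH$ under control.

\medskip To obtain a finitely generated algebra we spread the
generators of $R$ sparsely along the diagonal of one infinite matrix,
as in the embedding theorem of B.~H.~Neumann and H.~Neumann for groups
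\cite{NN}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $R$ be as in Theorem \ref{locfin} and put $R'=M_2(R\otimes\kk)$.
As a $\kk$-algebra, $R'$ is generated by the nonzero idempotents
$$
\begin{pmatrix}1&a\\0&0\end{pmatrix},\qquad
\begin{pmatrix}0&0\\a&1\end{pmatrix},\qquad a\in R.
$$
Arrange them in an infinite sequence $d_1,d_2,\ldots$

Consider the $\ZZ\times\ZZ$ matrices over $R'$ with finitely many
nonzero entries in each row and in each column. Those with finitely
many nonzero entries altogether form an ideal $J=M_\infty(R')$. Let
$s$ be the shift matrix, with entries $1$ at the positions $(i+1,i)$.
Let $e$ be the matrix unit at $(0,0)$. Let $d$ be the diagonal matrix
with $d_n$ at the position $(2^n,2^n)$, $n\ge1$, and zeros elsewhere.
Define $T$ to be the $\kk$-algebra generated by $s$, $s^{-1}$, $e$ and
$d$.

We have $es^{-2^n}ds^{2^n}e=d_ne$. So $T$ contains $R'e$, and hence
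all of $J$.

Next, $d^2=d\notin J$. For $m\ne0$ the equation $2^a-2^b=m$ has only
finitely many solutions, so $ds^md\in J$. It follows that the elements
$s^ids^{-j}$, $i,j\in\ZZ$, are nonzero matrix units in $T/J$. They
span an ideal $J_1/J\cong M_\infty(\kk)$.

Every matrix in $J_1$ has a zero row, while a nonzero Laurent
polynomial in $s$ has none. Therefore $T/J_1=\kk[s,s^{-1}]$.

Let $\mathcal F$ denote either the spectrum $NK$ or the homotopy fiber
of $K\to KH$. Nonconnective $K$-theory satisfies excision for ideals
with local units \cite{Su}. This applies to $J$, to $J_1/J$, and to
their polynomial extensions. Together with (1), it gives the fiber
sequences
\begin{gather*}
\mathcal F(M_\infty(\kk))\to\mathcal F(T/J)\to\mathcal
F(\kk[s,s^{-1}]),\\
\mathcal F(M_\infty(R'))\to\mathcal F(T)\to\mathcal F(T/J).
\end{gather*}
By Morita invariance and passage to filtered colimits,
$\mathcal F(M_\infty(A))\simeq\mathcal F(A)$ for every unital ring
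$A$. The rings $\kk$ and $\kk[s,s^{-1}]$ are regular, so the first
sequence gives $\mathcal F(T/J)\simeq0$. The second then gives
$\mathcal F(T)\simeq\mathcal F(R\otimes\kk)$. Both assertions now
follow from Theorem \ref{locfin}(b).
\end{proof}

\end{document}
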